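# A short proof of the classification of cloning in elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elkind, Faliszewski and Slinko studied, for seven voting rules, when a losing candidate can be made to win by cloning, and how hard it is to find a cheapest cloning. We give a shorter proof of their whole classification. One score identity handles Borda and Copeland, and one pigeonhole argument handles Plurality and Maximin. Two small reductions replace the original four, and each works for every success probability. The only outside result used is the NP-hardness of Vertex Cover.

## 1. The theorem

### The model

There are $n$ voters with linear orders over $m$ candidates. Let $W(a,b)$ be the number of voters who prefer $a$ to $b$, and $P(a)$ the number who rank $a$ first. Six of the rules elect all candidates of maximum score $s(a)$.

| Rule | Score $s(a)$ |
|---|---|
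| Plurality | $P(a)$ |
| $k$-Approval | number of votes with $a$ in the top $k$ |
| Veto | number of votes with $a$ not last |
| Maximin | $\min_{b\ne a}W(a,b)$ |
| Borda | $\sum_b W(a,b)$ |
| Copeland | $\sum_b \operatorname{sign}(W(a,b)-W(b,a))$ |

In the seventh rule, Plurality with Runoff, two candidates with the highest Plurality scores meet in a majority vote. A candidate wins if it wins or ties this final for some way of breaking first-round ties.

Throughout, $c$ is a designated candidate who does not win the original election. It is *Pareto undominated* if $W(c,a)\ge1$ for all $a\ne c$. We say that $a$ *beats* $b$, written $a\to b$, if $W(a,b)>W(b,a)$. Candidate $a$ *covers* $c$ if $a$ beats $c$ and everyone whom $c$ beats, and everyone who beats $a$ also beats $c$.

A *cloning* replaces each candidate $a$, in every vote, by a consecutive block of $t_a=1+x_a\ge1$ clones. We call $a$ *cloned* if $x_a>0$. An *outcome* specifies how each voter orders each block. We say that $c$ wins an outcome if one of its clones does.

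A cloning is *$q$-successful* if $c$ wins a uniformly random outcome with probability at least $q$. It is *$0^+$-successful* if $c$ wins some outcome. The election is *$q$-manipulable* if a $q$-successful cloning exists.

In the problem *$q$-Cloning*, the $j$-th clone of $a$ has a price in $\mathbb Z_{\ge0}\cup\{\infty\}$, and the first is free. Prices are given by a table whose last column repeats indefinitely. The question is whether some $q$-successful cloning fits a given budget. With *unit costs*, a cloning costs $\sum_a x_a$.

### Statement

The main result of Elkind, Faliszewski and Slinko [1] is the classification in their Sections 4 and 5. We collect all the theorems and propositions of those sections into one statement. Numbers in parentheses refer to [1].

**Theorem.**

**A1** (4.1, 4.2, 4.4, 4.5, 4.7). An election is $0^+$-manipulable

- under Plurality if and only if $P(c)\ge1$;
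- under Maximin if and only if $c$ is Pareto undominated;
- under Runoff if and only if either $P(c)\ge2$, or $P(c)=1$ and $c$ beats or ties some $w\ne c$ with $P(w)\ge1$.

For Plurality and Runoff, the same conditions characterize $q$-manipulability for every $q\in(0,1)$. Under these three rules no election is 1-manipulable. The problem $0^+$-Cloning takes linear time for Plurality and Maximin, and polynomial time for Runoff.

**A2** (4.3). Under Veto every election is 1-manipulable, and both $0^+$-Cloning and 1-Cloning take linear time.

**B1** (5.1). Under Borda, an election is $0^+$-manipulable if and only if $c$ is Pareto undominated. Unit-cost $0^+$-Cloning takes linear time.

**B2** (5.2, 5.3). Under Borda, cloning only $c$ is 1-successful if
$$x_c\,\bigl(W(c,a)-W(a,c)\bigr)\ \ge\ 2\bigl(s(a)-s(c)\bigr)\quad\text{for all }a\ne c.$$
For even $n$ this condition is also necessary. For odd $n$ it is necessary after subtracting 1 from the right side.

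**B3** (5.9, 5.10). Under Copeland, if $c$ is covered then the election is not $0^+$-manipulable. If $n$ is odd and $c$ is uncovered, it is 1-manipulable.

**C1** (5.5, 5.12). For every $q\in\{0^+\}\cup(0,1]$, $q$-Cloning is NP-hard for Copeland with unit costs, and for Borda with prices in $\{0,1,\infty\}$.

**C2** (5.7, 5.8). For every such $q$ and every fixed $k\ge2$, deciding $q$-manipulability under $k$-Approval is NP-hard.

Solving the inequalities of B2 for the integer $x_c$ gives the conditions written $\lceil r^+\rceil\le\lfloor r^-\rfloor$ and $\lceil\hat r^+\rceil\le\lfloor\hat r^-\rfloor$ in [1]. The linear-time Maximin algorithm, like the one in [1], starts from the original scores.

### Previous work and what is new

Cloning was introduced by Tideman [2]. The classification is due to [1], and I know of no simpler published proof of it. Neveling and Rothe [3] later carried the model over to multiwinner rules.

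The contribution of this paper is the proof.

| Part | Proof in [1] | Proof here |
|---|---|---|
| C1 | Two different Exact Cover reductions | One four-layer election for both rules |
| C2 | Reductions from Dominating Set and Exact Cover, the first with a detailed schedule of clone orders | One reduction that never specifies a clone order |
| B1, B2, necessity in B3 | Five separate analyses of score changes | One identity |
| Sufficiency in B3 | Two stages of cloning, with scores tracked through both | One cloning and a count of wins |
| Maximin | An auxiliary digraph and an induction along its cycles | Pigeonhole, shared with Plurality |

Part C2 is stated in [1] only for $q\in\{0^+,1\}$. Section 5 gives two further strengthenings, which the proof of the theorem does not need. We do not treat the comparison with election control in Section 6 and Appendix B of [1].

Several ingredients are inherited. The cloning strategies in Sections 2 and 3 and the cyclic and balanced orders are taken or adapted from [1], which credits three-voter balancing to D. Shiryaev. The idea of pushing candidates out of the top $k$ is also from [1]. Cancelling pairs of votes are due to McGarvey [4]. Vertex Cover reductions are standard in election control, for example in [5, 6].

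## 2. Splitting votes: A1 and A2

Call an outcome *unanimous* if all voters order each block in the same way. Prices are nonnegative, so decreasing any $t_a$ never increases the cost.

**Plurality and Maximin.** Put $N_a=P(a)$ for Plurality and $N_a=n$ for Maximin. The best score in the block of $a$ depends only on how that block is ordered. Its largest possible value is $s(a)$, attained in a unanimous outcome. Thus $c$ loses unanimous outcomes, and no cloning is 1-successful.

Its smallest possible value is
$$\min\{s(a),\lceil N_a/t_a\rceil\}.$$
For Plurality this is the pigeonhole principle, with equality when first places are spread evenly. For Maximin, some clone heads the block in at least $\lceil n/t_a\rceil$ votes, so it gets at least that many votes against each sibling. For equality when $t_a\ge2$, spread the $t_a$ cyclic shifts of one order evenly among the voters. Clone $i$ then precedes clone $i-1$ (modulo $t_a$) only in the shift that starts with $i$.

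Hence a cloning is $0^+$-successful exactly when
$$t_a\,s(c)\ge N_a\quad\text{for every }a\text{ with }s(a)>s(c).$$
This is solvable exactly when $s(c)\ge1$, which is the stated condition for both rules. A cheapest solution has $t_a=\lceil N_a/s(c)\rceil$ for these $a$ and clones nobody else.

**Runoff.** If one finalist has no first places, the other is everyone's first choice and wins alone. Its parent then wins the original election, and so is not $c$. Thus both finalists have first places whenever $c$ wins. In a unanimous outcome such finalists have their parents' scores, so the same final was available originally. Hence no cloning is 1-successful.

Put $\tau_c=\lfloor P(c)/2\rfloor$, and $\tau_w=\min\{P(c),P(w)\}$ for $w\ne c$. Call $w$ *eligible* if $\tau_w\ge1$ and $W(c,w)\ge W(w,c)$, allowing $w=c$. The condition in A1 says precisely that an eligible $w$ exists.

If a clone of $c$ wins a final against a clone of $w$, the weaker finalist has between 1 and $\tau_w$ first places. So $w$ is eligible, and
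$$t_a\tau_w\ge P(a)\ \text{ for all }a\notin\{c,w\},\qquad t_c\ge2\ \text{ if }w=c.$$
Conversely, these conditions allow such a final. Concentrate the first places of $c$ and $w$ on one clone each, or evenly on two clones if $w=c$. Spread all other first places evenly. The algorithm therefore prices the least solution for each eligible $w$.

**Probabilities $q\in(0,1)$.** Give every candidate $t$ clones. With probability at least $1-\binom n2/t$, the voters' first choices are all distinct. Then every first choice is a Plurality winner, and any two of them can be the Runoff finalists. So $c$ wins under the respective condition of A1. Taking $t$ large completes A1.

**Veto.** Let $L(a)$ count the last places of $a$, and let $\ell=\min_aL(a)<L(c)$. Cloning never increases the number of last places of a rival. So $c$ can win only if one of its clones has at most $\ell$ last places, and this suffices when nobody else is cloned.

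The fewest last places among the clones of $c$ is $L(c)$ if $t_c=1$. It can be 0 if $t_c\ge2$, and in the worst outcome it is $\lfloor L(c)/t_c\rfloor$. A cheapest cloning therefore clones only $c$, with $t_c=2$ for $q=0^+$ and $t_c=\lfloor L(c)/(\ell+1)\rfloor+1$ for $q=1$. This proves A2. ∎

## 3. One identity: B1, B2 and B3

Define
$$\begin{array}{lll}
\text{Borda:}&G(a,b)=\tfrac12\bigl(W(a,b)-W(b,a)\bigr),&\gamma=n/2;\\[2pt]
\text{Copeland:}&G(a,b)=\operatorname{sign}\bigl(W(a,b)-W(b,a)\bigr),&\gamma=1.
\end{array}$$
The matrix $G$ is skew-symmetric, with entries at most $\gamma$. For both rules we may take $s(a)=\sum_bG(a,b)$, since for Borda this shifts all scores equally.

In any outcome, the best score in the block of $a$ is
$$S(a)=s(a)+\sum_bG(a,b)\,x_b+\beta_a,\qquad 0\le\beta_a\le\gamma x_a. \tag{1}$$
Here $\beta_a$ is the largest score that a clone of $a$ earns against its $x_a$ siblings. It is nonnegative because these internal scores sum to zero. It equals $\gamma x_a$ in a unanimous outcome.

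If $c$ wins, then $S(a)\le S(c)$ for every $a\ne c$, and so
$$s(a)-s(c)\le\sum_b h_a(b)\,x_b,\qquad
h_a(b)=\begin{cases}G(c,b)-G(a,b),&b\ne c,\\ \gamma-G(a,c),&b=c.\end{cases} \tag{2}$$
In words, each extra clone of $b$ closes the gap between $c$ and $a$ by at most $h_a(b)$.

**Proof of B1.** We have $h_a(c)=W(c,a)$ and $h_a(a)=W(c,a)-n/2$. For any other $b$, transitivity of the votes gives $h_a(b)=W(c,b)-W(a,b)\le W(c,a)$. By (2), success with at most $B$ extra clones requires
$$s(a)-s(c)\le B\,W(c,a)\quad\text{for all }a\ne c.$$
By (1), this is also sufficient: give all $B$ extra clones to $c$ and order them unanimously. The condition can be checked in linear time. It holds for large $B$ if every $W(c,a)$ is positive. If $W(c,a)=0$, then $s(a)>s(c)$ and it never holds. ∎

**Proof of B2.** By (1), when only $c$ is cloned, it wins exactly when
$$x_cG(c,a)+\beta_c\ge s(a)-s(c)\quad\text{for all }a\ne c.$$
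Sufficiency follows from $\beta_c\ge0$. For even $n$, pair the voters and let each pair order the block oppositely. Then $\beta_c=0$, which gives necessity.

For $n=1$ no cloning succeeds, by B1. For odd $n\ge3$ it suffices to find an outcome with $\beta_c\le\frac12$. Number the clones and their positions $0,\dots,t-1$, and put $u=\lfloor t/2\rfloor$. Two voters place clone $i$ in positions $i$ and $(i+u)\bmod t$. In increasing order, the position sums are
$$u,\ u+1,\ u+2,\dots\quad(t\text{ odd}),\qquad u,\ u,\ u+2,\ u+2,\dots\quad(t\text{ even}).$$
A third voter assigns positions $t-1,\dots,0$ along this list. All totals are now within $\frac12$ of their mean. Pair the remaining voters as before. ∎

**Proof of B3.** Candidate $a$ covers $c$ exactly when $G(a,c)=1$ and $G(a,b)\ge G(c,b)$ for all $b$. In that case $s(a)>s(c)$ and every $h_a(b)\le0$, so (2) fails.

Now let $n$ be odd and $c$ uncovered. There are no pairwise ties, so we may compare numbers of wins. Let $D$ be the set of candidates beaten by $c$. Give $c$ and each member of $D$ a block of $t=2m+1$ clones. This creates $|D|+1$ large blocks and leaves fewer than $m$ other candidates.

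In every outcome, some clone of $c$ beats at least half of its $2m$ siblings, and so has at least $t|D|+m$ wins. Every rival loses to an entire large block. Indeed, clones of members of $D$ lose to the block of $c$. Any other rival beats $c$ without covering it, and so loses to some member of $D$. Hence every rival has fewer than $t|D|+m$ wins. ∎

## 4. Two reductions: C1 and C2

Vertex Cover asks whether a graph $(V,E)$ has a set of at most $K$ vertices meeting every edge. It is NP-hard [7]. Put $\mu=|E|$. We may assume $1\le K\le\mu$ and, after adding isolated vertices, $|V|\ge(\mu+1)^2$.

For each reduction we show that a cover gives a 1-successful cloning, and that an affordable $0^+$-successful cloning gives a cover. This proves hardness for all $q$ at once. Both constructions take polynomial time.

### Proof of C1

The candidates are $c$, the vertices, the edges, and a set $D$ of $|V|+K+3$ dummies. We arrange that
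$$c\to V,\qquad v\to e\ \text{ whenever }v\in e,\qquad E\to D,$$
with all other pairs tied.

For disjoint lists $X,Y$, let $Z$ list the remaining candidates, and let a bar denote reversal. The votes $XYZ$ and $\bar Z\bar X\bar Y$ agree on the pairs in $X\times Y$ and disagree on all other pairs. Use these two votes for $(\{c\},V)$, for $(E,D)$, and for $(\{u,v\},\{e\})$ for each edge $e=uv$.

There are $2\mu+4$ voters. Under **both** rules, $G$ is 1 on the displayed arcs and 0 on tied pairs, and $\gamma\le\mu+2$. The scores are
$$s(c)=|V|,\qquad s(e)=|V|+K+1,\qquad s(v)=\deg v-1,\qquad s(d)=-\mu.$$
In particular, $c$ loses. The budget is $K$. Each extra clone costs 1, except that under Borda extra clones of $c$ cost $\infty$.

*From a cover to a cloning.* Enlarge the cover to exactly $K$ vertices and double each of them. By (1), in every outcome,
$$S(c)=|V|+K,\qquad S(e)\le|V|+K,\qquad S(v)\le2\mu+1\le|V|,\qquad S(d)=-\mu.$$
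So $c$ wins.

*From a cloning to a cover.* Each edge $e$ leads $c$ by $K+1$. We have $h_e(b)=2$ if $b$ is an end of $e$, and $h_e(b)\le1$ for every other candidate that can be cloned. This includes $c$ under Copeland, where $h_e(c)=\gamma=1$. At most $K$ extra clones are available, so (2) forces an end of $e$ to be cloned. The cloned vertices form a cover of size at most $K$. ∎

### Proof of C2

Put $N=|V|+\mu$, $T=N-K$ and $L=K+1$. The candidates are $c$, the vertices, the edges, and dummies. We specify the top $k$ positions of each vote and complete it arbitrarily. Each $*$ is a new dummy that is in the top $k$ of that vote only.

1. For each $z\in V\cup E$, take one vote $(z,*,\dots,*,c)$.
2. For each edge $e$ and each end $v$ of $e$, take $L$ votes $(v,e,*,\dots,*)$.
3. Add votes $(z,*,\dots,*)$ until each vertex is first exactly $T$ times and each edge is first exactly $T-L$ times.

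Step 3 is possible because $T\ge(\mu+1)^2\ge1+L\mu$. Now $c$ scores $N$, each vertex scores $T$, each edge scores $T+L=N+1$, and each dummy scores 1. So $c$ loses. There is no budget.

*From a cover to a cloning.* Give each cover vertex $k$ clones. Votes headed by that vertex now approve only its clones, and all other votes approve the same candidates as before. So $c$ keeps at least $N-K=T$ points, and each edge loses at least $L$. In every outcome, every rival scores at most $T$.

*From a cloning to a cover.* Suppose $c$ wins some outcome, and let $X$ be the set of cloned members of $V\cup E$. Cloning never moves anyone up in a vote. Cloning $z$ pushes all clones of $c$ out of the top $k$ of the vote $(z,*,\dots,*,c)$. So the winning score is at most $N-|X|$.

This score is positive, so some member of $V\cup E$ is uncloned. It keeps at least $T-L=N-2K-1$ first places, whence $|X|\le2K+1<|V|$. Therefore some *vertex* is uncloned. It keeps $N-K$ first places, whence $|X|\le K$.

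If an edge and both its ends were outside $X$, the edge would keep all its $N+1$ points, which is impossible. Replacing each edge in $X$ by one of its ends therefore gives a cover of size at most $K$. ∎

This completes the proof of the theorem.

**Remark.** It matters that $e$ is second in the votes of step 2. The proof of Theorem 5.8 in [1] passes from $k=2$ to $k\ge3$ by inserting dummies between the first two positions of every vote. As written, that lets the manipulator push rivals out by cloning dummies, at no loss to $c$. The construction above avoids this problem.

## 5. Two by-products

Table 1 of [1] leaves unit-cost 1-Cloning for Borda open. The election of C1 settles it. I have not compared this consequence in detail with the multiwinner results of [3], and claim no priority for it.

**Corollary 1.** For every fixed $q\in(0,1]$, unit-cost $q$-Cloning for Borda is NP-hard.

*Proof.* Take the election of C1, repeat each of its $n=2\mu+4$ votes $\rho$ times, and let $c$ also be cloned at unit cost. This multiplies $G$, $s$ and $\gamma$ by $\rho$, so a cover still gives a 1-successful cloning.

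If there is no cover of size at most $K$, each affordable cloning leaves some edge $e$ with no cloned end. Then (1) gives $S(e)-S(c)\ge\rho-\beta_c$. There are at most $K+1$ clones of $c$. The internal score of each is a sum of $\rho n$ independent terms of mean zero and absolute value at most $K/2$. By Chebyshev's inequality and a union bound, $c$ wins with probability at most
$$\Pr(\beta_c\ge\rho)\le\frac{(K+1)\,nK^2}{4\rho}.$$
This is below $q$ for a polynomially large $\rho$. ∎

The sentence before Theorem 5.12 of [1] asserts hardness for odd electorates, although the reduction given there uses pairwise ties. That assertion also follows quickly from (2).

**Corollary 2.** For every $q\in\{0^+\}\cup(0,1]$, unit-cost $q$-Cloning for Copeland is NP-hard with an odd number of voters.

*Proof.* Repeat edges until $|E|=4r+1$ with $r\ge1$. The candidates are $c$, the edges, a set $V'$ containing $r$ copies of each vertex, and a set $D$ of $|E|$ dummies. Let
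$$E\to c,\qquad \{c\}\cup E\to D,\qquad \{c\}\cup D\to V'.$$
A copy of $v$ beats $e$ if $v\in e$, and loses to it otherwise. Arrange $E$ on a circle and let each edge beat the next $2r$. Orient the pairs inside $V'$ and inside $D$ arbitrarily. Realize each arc by two votes as in C1, and add one arbitrary vote. The budget is $K$.

Candidate $c$ has $M=|V'|+|D|$ wins, and each edge has $M+1$. Also $h_e(b)\le0$ unless $b$ is a copy of an end of $e$. By (2), an affordable $0^+$-successful cloning gives a cover of size at most $K$.

Conversely, double one copy of each vertex in a cover of size exactly $K$. Then $c$ has $M+K$ wins, and each edge gains at most $K-1$. Every remaining candidate loses to $c$, and also to all of $D$ or all of $E$, so it has fewer than $M+K$ wins. Thus $c$ wins every outcome. ∎
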